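\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}
\title{Exact Latency and Optimal Bounds for Secure Coded Computing via Staircase Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Master who encodes a private matrix with a Staircase code can recover a matrix--vector product from any $d\ge k$ of $n$ workers, while any $z$ workers learn nothing about the matrix. Bitar, Parag and El Rouayheb bounded the Master's mean waiting time under shifted exponential delays and computed it for at most two stragglers. The ratio of their two bounds can be of order $n$. We give the distribution and the mean of the waiting time as explicit finite sums for any number of stragglers. We prove that the mean is always at least half of their upper bound, and we find the optimal constant in this inequality for every value of $k-z$. We then determine the difference between the mean and the upper bound to within an absolute constant factor, uniformly in all the parameters. Sharp asymptotics follow for large systems. At a fixed rate, the difference is of order $n^{-5/3}$ below a critical rate and of order $n^{-2}$ above it.
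\end{abstract}

\section{Introduction}
A Master holds a confidential matrix $A$ and asks $n$ untrusted workers to help compute a product $A\mathbf{x}$. It gives each worker one share of a linear secret sharing of $A$, and the workers multiply their shares by $\mathbf{x}$. Any $z$ shares must reveal nothing about $A$. Any $k$ complete answers must determine $A\mathbf{x}$, so that $n-k$ slow workers, or stragglers, can be ignored.

Staircase codes~\cite{BR} also let the Master decode from shorter answers when more than $k$ workers are fast. Its waiting time $T$ is then a minimum of $n-k+1$ dependent random variables. The main theorem of Bitar, Parag and El Rouayheb~\cite[Theorem~1]{BPR} bounds $\E[T]$ from both sides. Their upper bound, which we call $U$, is the mean waiting time of a Master who fixes in advance the best number of workers to wait for. Their lower bound can be far smaller.

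\begin{example}
Take $(n,k,z)=(6,3,1)$, with exponential delays of rate $1$ and no shift. There are three stragglers, so the explicit formulas of~\cite{BPR} do not apply. The bounds of~\cite{BPR} are $0.143$ and $0.308$, to three decimals. Theorem~\ref{thm:bounds} below raises the lower bound to $0.230$, and Theorem~\ref{thm:exact} gives the true value $0.250$. For $(n,2,1)$ systems with the same delays, the lower bound of~\cite{BPR} is $O(n^{-2})$, whereas $\E[T]\sim(e-2)/n$.
\end{example}

\subsection{Contributions}
\begin{enumerate}
\item \emph{Optimal bounds:} We prove $U/2\le\E[T]\le U$ for all systems, and we find the best constant for each value of $k-z$ (Theorem~\ref{thm:bounds}). This optimum allows $z=0$. Among systems with $z\ge1$, the best constant tends to $e-2$ as $n\to\infty$ (Corollary~\ref{cor:limit}).
\item \emph{Exact expressions for any number of stragglers:} We compute the distribution and the mean of $T$ for all parameters (Theorem~\ref{thm:exact}). Finding the mean was posed as an open problem in~\cite{BPRisit}. It was known for $n-k\le2$~\cite[Theorem~2]{BPR}.
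\item \emph{The gap to the upper bound:} We determine the order of $U-\E[T]$ on the whole parameter range (Theorem~\ref{thm:gap}). For large systems we also obtain leading constants and the limit law of the number of workers used in decoding (Theorem~\ref{thm:asym}).
\end{enumerate}

\subsection{Related work}
Secret sharing with optimal download for every number of responders is due to Huang et al.~\cite{HLKB} and to Bitar and El Rouayheb~\cite{BR}. The closest work to ours is the latency analysis in~\cite{BPRisit,BPR}. Later, Bitar et al.~\cite{PRAC} reduced the delay with a different scheme, which assigns new tasks during the computation. Flexible codes without privacy, corresponding to $z=0$, and their latency are studied in~\cite{LWLJ}.

Several of our tools are classical. Daniels~\cite{Dan} studied the probability that order statistics stay on one side of a boundary, in his work on bundles of threads. Recursions and determinants for general boundaries are collected in~\cite[Ch.~9]{SW}, and the decomposition by the last crossing is standard there. The polynomials that arise for our boundary obey a weighted form of Robinson's recurrence for acyclic digraphs~\cite{Rob}. It is also well known that Brownian motion with parabolic drift governs the maximum of a random walk whose mean has an interior peak~\cite{Bar,DS,Gro,KP,JLM}. Theorem~\ref{thm:asym}(b) is an instance of that phenomenon.

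\subsection{Organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:results} states the results. The four theorems are proved, in order, in Sections~\ref{sec:bounds}--\ref{sec:asym}. Section~\ref{sec:conc} lists what remains open.

\section{System Model}\label{sec:model}
\subsection{Delay model}
We use the model of~\cite{BPR}. A \emph{system} consists of integers $0\le z<k<n$, a rate $\lambda>0$ and a shift $c\ge0$. Worker $i$ would need time $\tau_i$ to process a matrix as large as $A$, and needs proportionally less for a smaller one. The variables $\tau_i-c$ are independent exponentials of rate $\lambda$. For each $d\in\{k,\dots,n\}$, the Master can decode once $d$ workers have each processed a fraction $1/(d-z)$ of the size of $A$. If $W_1\le\dots\le W_n$ are the ordered $\tau_i$, the waiting time is
\begin{equation*}
T=\min_{k\le d\le n}Y_d,\qquad Y_d=\frac{W_d}{d-z}.
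\end{equation*}
This is the variable $T_{\mathrm{SC}}$ of~\cite{BPR}. We write $\hat d$ for the almost surely unique minimizing index.

\subsection{Notation}
With $H_n=\sum_{i=1}^n1/i$ and $H_0=0$, let
\begin{equation*}
g_d=\E[Y_d]=\frac{\lambda c+H_n-H_{n-d}}{\lambda(d-z)},\qquad U=\min_{k\le d\le n}g_d,\qquad G=U-\E[T].
\end{equation*}
Since $T\le Y_d$ for all $d$, we have $G\ge0$. Fix any index $D\in\{k,\dots,n\}$ with $g_D=U$, and set
\begin{equation*}
m=D-z,\qquad r=n-D,\qquad \rho=\lambda rU.
\end{equation*}
Throughout, $S_i$ denotes the $i$th partial sum of independent exponentials of rate $1$, with $S_0=0$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive absolute constants only.

\subsection{Normalization}
In all proofs we take $\lambda=1$, by rescaling time and replacing $c$ with $\lambda c$. R\'enyi's representation~\cite{Ren} lets us write, jointly in $d$,
\begin{equation}\label{eq:renyi}
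W_d=c+\sum_{j=1}^dw_jX_j,\qquad w_j=\frac1{n-j+1},
\end{equation}
with independent exponentials $X_j$ of rate $1$. Put $\mu_d=\E[W_d]$. From $\mu_{d+1}=\mu_d+w_{d+1}$ we get
\begin{equation}\label{eq:step}
g_{d+1}-g_d=\frac{w_{d+1}-g_d}{d+1-z}=\frac{w_{d+1}-g_{d+1}}{d-z}.
\end{equation}
Thus $g_d$ keeps increasing once it stops decreasing, and
\begin{equation}\label{eq:opt}
U\le w_{D+1}=\frac1r\quad\text{if }D<n,\qquad\qquad U\ge w_D=\frac1{r+1}\quad\text{if }D>k.
\end{equation}
In particular $\rho\le1$.

\section{Our Results}\label{sec:results}
For $1\le h<N$, define $\kappa(h,N)=\E[\min_{h\le i\le N}S_i/i]$. An explicit formula is given in~\eqref{eq:kappa}.

\begin{theorem}[Optimal bounds on the mean waiting time]\label{thm:bounds}
Every system satisfies
\begin{equation}\label{eq:main}
\kappa(k-z,n-z)\,U\le\E[T]\le U,
\end{equation}
where
\begin{equation}\label{eq:explicit}
\kappa(k-z,n-z)\ge\max\left\{\frac12,\ 1-\sqrt{\frac{2(n-k)}{\pi(k-z)(n-z)}}\right\}.
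\end{equation}
For each $h\ge1$, the infimum of $\E[T]/U$ over all systems with $k-z=h$ equals
\begin{equation}\label{eq:kh}
\kappa_h=\frac12+\sum_{i=1}^{h-1}\frac{i^i}{i!}\int_0^1(1-t)t^ie^{-it}\,dt,
\end{equation}
and $1-\kappa_h\sim\sqrt{2/(\pi h)}$. If both $k$ and $z$ are prescribed, the infimum lies between $\kappa_{k-z}$ and $\frac{k}{k-z}\kappa_k$.
\end{theorem}

For comparison, the lower bound of~\cite{BPR} is
\begin{equation*}
\frac{c}{n-z}+\max_{k\le d\le n}\int_0^\infty\Pr\{W_k-c>(d-z)t\}\,e^{-\lambda t(n-d)(n-d+1)/2}\,dt .
\end{equation*}
The integral is at most $\lambda^{-1}\min\{(H_n-H_{n-k})/(d-z),\,2/(n-d)^2\}$, and equals the first of these bounds when $d=n$. For fixed $k,z,\lambda$ and $c=0$, that lower bound is therefore $O(n^{-2})$, although $U\ge1/(\lambda n)$. For $\lambda=c=z=1$ and $k=n/2$, it is asymptotic to $(1+\ln2)/n$, while both sides of~\eqref{eq:main} are asymptotic to $3.146\ldots/n$. For very large $\lambda c$ the earlier bound can exceed the left side of~\eqref{eq:main}. The next two theorems are sharp in that range as well.

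Define integer polynomials $P_s(q)=\sum_{\ell=0}^{s^2}p_{s,\ell}q^\ell$ by
\begin{equation}\label{eq:poly}
P_0=1,\qquad P_s(q)=\sum_{j=1}^s(-1)^{j-1}\binom sj q^{js}P_{s-j}(q).
\end{equation}
They do not depend on the system. The first ones are $P_1=q$, $P_2=2q^3-q^4$ and $P_3=6q^6-6q^7+q^9$.

\begin{theorem}[Exact expressions for any number of stragglers]\label{thm:exact}
For $t>0$, put $x_d=e^{-\lambda((d-z)t-c)^+}$. Every system satisfies
\begin{equation}\label{eq:cdf}
\Pr\{T\le t\}=\sum_{d=k}^n\binom nd(1-x_d)^dx_d^{\,n-d}\,P_{n-d}(e^{-\lambda t})
\end{equation}
and
\begin{equation}\label{eq:mean}
\lambda\E[T]=\frac{\lambda c+H_n}{n-z}-\sum_{d=k}^{n-1}\sum_{\ell=0}^{(n-d)^2}\frac{p_{n-d,\ell}\;e^{-\lambda c\ell/(d-z)}}{(n-d)(d-z)}\prod_{i=n-d}^n\frac{i(d-z)}{i(d-z)+\ell}.
\end{equation}
\end{theorem}

The sum in~\eqref{eq:mean} has $O((n-k)^3)$ terms. They have mixed signs, so the size of $G$ is hard to read from it. That size is given by the following theorem.

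\begin{theorem}[Order of the gap for all systems]\label{thm:gap}
Uniformly in $n,k,z,\lambda$ and $c$,
\begin{equation*}
G\asymp
\begin{cases}
\dfrac{U\rho}{m\,(1-\rho+m^{-1/2}+r^{-1/3})}&\text{if }D=k,\\[3mm]
U\min\left\{\dfrac1{\sqrt{k-z}},\ \dfrac r{m^2}+\dfrac{r^{1/3}}m\right\}&\text{if }k<D<n,\\[3mm]
\dfrac{e^{-\lambda g_{n-1}}}{\lambda m}&\text{if }D=n.
\end{cases}
\end{equation*}
\end{theorem}

In the next two statements, all five parameters may vary along the sequence.

\begin{theorem}[Sharp asymptotics]\label{thm:asym}
Consider a sequence of systems.
\begin{enumerate}
\item[(a)] Suppose that $D=k$, $m\rho\to\infty$ and $\rho\to\rho_0<1$, and that $\rho_0=0$ or $r\to\infty$. Then
\begin{equation*}
G\sim\frac{U\rho}{2m(1-\rho)}.
\end{equation*}
\item[(b)] Suppose that $r\to\infty$, $m/r^{2/3}\to\infty$, $(D-k)/r^{2/3}\to\beta\in[0,\infty]$ and $(1-\rho)r^{1/3}\to\delta<\infty$. Let $\Lambda(s)=B(s)-\delta s-s^2/2$, where $B$ is a standard two-sided Brownian motion. Then
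\begin{equation*}
G\sim\frac{Ur^{1/3}}m\,\E\Big[\max_{s\ge-\beta}\Lambda(s)\Big],\qquad
\frac{\hat d-D}{r^{2/3}}\to\operatorname*{arg\,max}_{s\ge-\beta}\Lambda(s)\quad\text{in distribution}.
\end{equation*}
\end{enumerate}
\end{theorem}

If $\beta=\infty$, then $\delta=0$ by~\eqref{eq:opt}, and the expectation in (b) is $\gamma=0.99619\ldots$~\cite{DS,JLM}.

\begin{corollary}[When the upper bound is asymptotically exact]\label{cor:limit}
Along a sequence of systems with $n\to\infty$, we have $\E[T]/U\to1$ if and only if $k+n\lambda c\to\infty$. The infimum of $\E[T]/U$ over all systems with $n$ workers and $z\ge1$ tends to $e-2$ as $n\to\infty$.
\end{corollary}

We now apply Theorem~\ref{thm:asym} to the two regimes simulated in~\cite{BPR}, keeping $z$, $\lambda$ and $c>0$ fixed.

\emph{Fixed rate $k/n\to\alpha\in(0,1)$.} Let $y>1$ solve $y-1-\ln y=\lambda c$. Uniformly for $x=d/n$ in compact subsets of $(0,1)$, we have $\lambda ng_d=(\lambda c-\ln(1-x))/x+O(1/n)$. The main term has its minimum $y$ at $x=1-1/y$. If $\alpha<1-1/y$, part (b) applies with $\beta=\infty$ and gives
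\begin{equation*}
\lambda\E[T]=\frac yn-(\gamma+o(1))\frac{y^{5/3}}{(y-1)\,n^{5/3}}.
\end{equation*}
In this case $\hat d$ fluctuates on the scale $n^{2/3}$, whereas the concentration bound in~\cite[Sec.~VII]{BPR} has scale $n^{3/2}$. If $\alpha>1-1/y$, part (a) applies and $G$ is of order $n^{-2}$.

\emph{Fixed number of stragglers.} Here $D=k$ for large $n$, so $U$ is the mean waiting time of classical secret sharing. By part (a), the relative saving of Staircase codes is $G/U\sim(n-k)\ln n/(2n^2)$.

\section{Optimal bounds on the mean waiting time}\label{sec:bounds}
We prove Theorem~\ref{thm:bounds} and Corollary~\ref{cor:limit}. Write $h=k-z$ and $N=n-z$.

\subsection{Proof of the lower bound}
The idea is to compare all the $W_d$ at once with conditional expectations of one gamma process.

\begin{IEEEproof}[Proof of~\eqref{eq:main}]
Let $(\Gamma(s))_{s\ge0}$ be a gamma process. It starts at $0$, is nondecreasing, and has independent increments. An increment over length $s$ is gamma distributed with shape $s$ and scale $1$. At integer times, $\Gamma$ is distributed as $(S_i)$. Set
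\begin{equation*}
\omega=\max\{U,w_D\},\qquad v_j=\min\{w_j/\omega,1\},\qquad V_d=\frac c\omega+\sum_{j\le d}v_j .
\end{equation*}
Let $\xi_j=\Gamma(V_j)-\Gamma(V_{j-1})$. Take further independent gamma variables $\xi_j'$ of shape $1-v_j$, with $\xi_j'=0$ if $v_j=1$. Then $X_j=\xi_j+\xi'_j$ are independent exponentials, and we use them in~\eqref{eq:renyi}.

The ratio $\xi_j/X_j$ has mean $v_j$ and is independent of $X=(X_1,\dots,X_n)$. The variable $\Gamma(V_0)$ is also independent of $X$. Hence
\begin{equation*}
\omega\,\E[\Gamma(V_d)\mid X]=c+\sum_{j\le d}\omega v_jX_j\le W_d .
\end{equation*}
A conditional expectation of a minimum is at most the minimum of the conditional expectations. Therefore
\begin{equation}\label{eq:couple}
\E[T]\ge\omega\,\E\Big[\min_{k\le d\le n}\frac{\Gamma(V_d)}{d-z}\Big].
\end{equation}
By~\eqref{eq:opt}, $w_j\le\omega$ for $j\le D$ and $w_j\ge\omega$ for $j>D$. So $V_d=\mu_d/\omega$ for $d\le D$, and $V_d=V_D+d-D$ for $d>D$.

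\emph{Case 1: $\omega=U$.} For $k\le d\le D$ we have $V_d=(d-z)g_d/U\ge d-z$, with equality at $D$. For $d>D$ we get $V_d=d-z$. Since $\Gamma$ is nondecreasing, \eqref{eq:couple} gives $\E[T]\ge U\kappa(h,N)$.

\emph{Case 2: $\omega>U$.} Now $D=k$ by~\eqref{eq:opt}, and $V_{k+i}=s+i$ with $s=hU/\omega<h$. Let
\begin{equation*}
\phi(x)=\E\Big[\min_{0\le i\le n-k}\frac{x+S_i}{h+i}\Big].
\end{equation*}
The right side of~\eqref{eq:couple} is $\omega\E[\phi(\Gamma(s))]$, and $\E[\phi(\Gamma(h))]=\kappa(h,N)$. The form of the gamma density gives, for $u>0$,
\begin{equation*}
\frac{\E[\phi(\Gamma(u))]}u=\E\Big[\frac{\phi(\Gamma(u+1))}{\Gamma(u+1)}\Big].
\end{equation*}
This is nonincreasing in $u$, because $\phi(x)/x$ is nonincreasing in $x$. Hence $\E[T]\ge\omega(s/h)\kappa(h,N)=U\kappa(h,N)$.
\end{IEEEproof}

\subsection{Evaluation of the constant}
We use Daniels' identity~\cite{Dan}: if $K$ independent points are uniform on $[0,b]$ and $0\le tK\le b$, then the probability that the $j$th smallest exceeds $tj$ for every $j$ is $1-tK/b$.

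\begin{IEEEproof}[Proof of~\eqref{eq:explicit}]
The points $NS_i/S_N$, $1\le i<N$, form an ordered uniform sample on $[0,N]$, independent of $S_N$. Since $\E[S_N]=N$, we have $\kappa(h,N)=\E[J_h]$, where
\begin{equation*}
J_h=\min_{h\le i\le N}\frac{NS_i}{iS_N}\le1 .
\end{equation*}
Let $0<t<1$. Daniels' identity gives
\begin{equation}\label{eq:J1}
\Pr\{J_1>t\}=1-t(N-1)/N .
\end{equation}
Thus $\kappa(h,N)\ge\kappa(1,N)=\frac12+\frac1{2N}$.

For general $h$, split the event $\{J_h\le t\}$ according to the largest $i$ whose point is at most $ti$. This index equals $i$ exactly when $i$ points lie in $[0,ti]$ and, for every $j$, the $j$th remaining point exceeds $ti+tj$. Put
\begin{equation*}
f_i(t)=\binom{N-1}i\Big(\frac{ti}N\Big)^i\Big(1-\frac{ti}N\Big)^{N-1-i}.
\end{equation*}
By Daniels' identity, the event has probability $f_i(t)\big(1-\frac{t(N-1-i)}{N-ti}\big)=tf_i'(t)/i$. Integrating over $t$ gives
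\begin{equation}\label{eq:kappa}
1-\kappa(h,N)=\sum_{i=h}^{N-1}\frac1i\Big(f_i(1)-\int_0^1f_i(t)\,dt\Big).
\end{equation}
We have $f_i(t)\ge t^if_i(1)$. Stirling's inequalities give
\begin{equation*}
f_i(1)=\binom Ni\Big(\frac iN\Big)^i\Big(1-\frac iN\Big)^{N-i}\le\sqrt{\frac N{2\pi i(N-i)}} .
\end{equation*}
With $b_i=\sqrt{1/i-1/N}$, the $i$th term of~\eqref{eq:kappa} is therefore at most
\begin{equation*}
\frac{f_i(1)}{i+1}\le\frac{1}{\sqrt{2\pi}\,i(i+1)b_i}=\frac{b_i^2-b_{i+1}^2}{\sqrt{2\pi}\,b_i}\le\sqrt{\frac2\pi}\,(b_i-b_{i+1}).
\end{equation*}
These bounds sum to $\sqrt{2/\pi}\,b_h$, which proves~\eqref{eq:explicit}.
\end{IEEEproof}

\subsection{Proof of optimality}
Fix $k$ and $z$, and let $n\to\infty$ with $nc\to b<\infty$. We have $nw_j\ge1$ always, and $nw_j\to1$ for each fixed $j$. So, for every fixed $d_0\ge k$,
\begin{equation*}
\E\Big[\inf_{d\ge k}\frac{b+S_d}{d-z}\Big]-o(1)\le n\E[T]\le\E\Big[\min_{k\le d\le d_0}\frac{b+S_d}{d-z}\Big]+o(1).
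\end{equation*}
Now let $d_0\to\infty$. The same argument with every $X_j$ replaced by $1$ shows that $nU\to1$. Hence
\begin{equation}\label{eq:poisson}
\frac{\E[T]}U\to\E\Big[\inf_{d\ge k}\frac{b+S_d}{d-z}\Big].
\end{equation}

\begin{IEEEproof}[End of the proof of Theorem~\ref{thm:bounds}]
As $N\to\infty$, the $i$th term of~\eqref{eq:kappa} tends to
\begin{equation*}
a_i=\frac{i^i}{i!}\int_0^1(1-t)t^ie^{-it}\,dt=\frac{i^ie^{-i}}{i\cdot i!}\Big(1-\int_0^1(te^{1-t})^i\,dt\Big).
\end{equation*}
The difference $\kappa(h,N)-\kappa(1,N)$ consists of the terms with $i<h$. So $\kappa(h,N)$ decreases to the number $\kappa_h$ in~\eqref{eq:kh}, and $\kappa_h=\E[\inf_{i\ge h}S_i/i]$. By~\eqref{eq:explicit}, $\kappa_h\to1$. Since $a_i\sim(2\pi)^{-1/2}i^{-3/2}$, we get $1-\kappa_h=\sum_{i\ge h}a_i\sim\sqrt{2/(\pi h)}$.

Every system has $\E[T]/U\ge\kappa_{k-z}$ by~\eqref{eq:main}. For $b=0$, the limit in~\eqref{eq:poisson} is at most $\frac k{k-z}\kappa_k$, because $\frac d{d-z}\le\frac k{k-z}$ for $d\ge k$. The two bounds coincide when $z=0$.
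\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:limit}]
Suppose that $k+nc\to\infty$. Since $\mu_d\ge U(d-z)$, we have $T/U\ge\min_{d\ge k}W_d/\mu_d$. The H\'ajek--R\'enyi inequality~\cite{HR} gives, for $x>0$,
\begin{equation*}
\Pr\Big\{\max_{k\le d\le n}\frac{|W_d-\mu_d|}{\mu_d}\ge x\Big\}\le\frac1{x^2}\sum_{j=1}^n\frac{w_j^2}{\mu_{\max\{j,k\}}^2}.
\end{equation*}
The terms with $j\le n/2$ sum to at most $8/(k+nc)$, because $w_j\le2/n$ and $\mu_d\ge c+d/n$. For $j>n/2$ put $i=n-j+1$. The corresponding term is at most $i^{-2}(H_n-H_{i-1})^{-2}\le4i^{-2}$, and it tends to $0$ for each fixed $i$. By dominated convergence the whole sum tends to $0$. Hence $\liminf\E[T]/U\ge1$, and the ratio tends to $1$.

If $k+nc\not\to\infty$, then~\eqref{eq:poisson} applies along a subsequence. The infimum there is at most $1$ by the law of large numbers, and it is less than $1$ with positive probability. So the limit is less than $1$.

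For $z\ge1$ we use $b+S_d\ge S_d-S_{z-1}$ and $k\ge z+1$. They show that the limit in~\eqref{eq:poisson} is smallest for $(k,z,b)=(2,1,0)$. Letting $N\to\infty$ in~\eqref{eq:J1} shows that $\inf_{d\ge1}S_d/d$ is uniform on $[0,1]$. By lack of memory of $S_1$,
\begin{equation*}
1-t=\Pr\{S_d>td\ \ \forall d\ge1\}=e^{-t}\Pr\{S_d>t(d-1)\ \ \forall d\ge2\},\qquad 0<t<1 .
\end{equation*}
The smallest limit is thus $\int_0^1(1-t)e^t\,dt=e-2$. Every sequence has a subsequence of one of the two kinds just treated, so the last assertion follows.
\end{IEEEproof}

\section{Distribution of the waiting time for any number of stragglers}\label{sec:exact}
We first identify the polynomials~\eqref{eq:poly} as probabilities.

\begin{lemma}\label{lem:poly}
Take $s$ independent exponentials of rate $1$, and let $t>0$. The probability that the $i$th smallest exceeds $it$ for every $i\le s$ is $P_s(e^{-t})$.
\end{lemma}
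\begin{IEEEproof}
The event says that, for every $i\le s$, fewer than $i$ of the variables are at most $it$. For $s\ge1$ it forces some variable to exceed $st$. Suppose that $j\ge1$ specified variables exceed $st$, which has probability $e^{-jst}$. They enter none of the counts, and the conditions with $i>s-j$ hold automatically. The event then reduces to the same event for the other $s-j$ variables. Inclusion--exclusion over the specified set gives~\eqref{eq:poly}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exact}]
Split the event $\{T\le t\}$ according to the largest $d\ge k$ with $W_d\le(d-z)t$. This index equals $d$ if and only if exactly $d$ of the $\tau_i$ are at most $(d-z)t$, and
\begin{equation*}
W_{d+i}-(d-z)t>it\qquad\text{for }1\le i\le n-d .
\end{equation*}
The first requirement has probability $\binom nd(1-x_d)^dx_d^{n-d}$, which vanishes unless $(d-z)t>c$. Given that requirement, the $n-d$ overshoots above $(d-z)t$ are independent exponentials. Lemma~\ref{lem:poly} now gives~\eqref{eq:cdf}.

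For the mean, integrate $1-\Pr\{T\le t\}$ over $t>0$. The term $d=n$ of~\eqref{eq:cdf} is $\Pr\{Y_n\le t\}$, so together with the constant $1$ it contributes $g_n$. For $d<n$, the density of $W_{d+1}$ at $(d-z)t$ is $(n-d)\binom nd(1-x_d)^dx_d^{n-d}$. Hence
\begin{equation*}
\E[T]=g_n-\sum_{d=k}^{n-1}\frac{\E\big[P_{n-d}(e^{-W_{d+1}/(d-z)})\big]}{(n-d)(d-z)} .
\end{equation*}
By~\eqref{eq:renyi}, $\E[e^{-\theta W_{d+1}}]=e^{-\theta c}\prod_{i=n-d}^ni/(i+\theta)$. Expanding $P_{n-d}$ and taking $\theta=\ell/(d-z)$ gives~\eqref{eq:mean}.
\end{IEEEproof}

\section{Order of the gap for all $(n,k,z)$ systems}\label{sec:gap}
We prove Theorem~\ref{thm:gap} by treating the indices above and below $D$ separately. Let
\begin{equation*}
T_+=\min_{D\le d\le n}Y_d,\qquad T_-=\min_{k\le d\le D}Y_d,\qquad G_\pm=\E[Y_D-T_\pm].
\end{equation*}
Then $\max\{G_+,G_-\}\le G\le G_++G_-$.

\subsection{Three standard facts}
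First, $\E[e^{\theta(1-X_j)}]\le e^{\theta^2/2}$ for $\theta\ge0$, and $\E[e^{\theta(X_j-1)}]\le e^{\theta^2}$ for $0\le\theta\le1/2$. The maximal inequality for nonnegative supermartingales then gives, for $a_j\ge0$ and $\theta,x>0$,
\begin{align}
\Pr\Big\{\max_i\sum_{j\le i}\big(a_j(1-X_j)-\theta a_j^2/2\big)\ge x\Big\}&\le e^{-\theta x},\label{eq:M1}\\
\Pr\Big\{\max_i\sum_{j\le i}\big(a_j(X_j-1)-\theta\big)\ge x\Big\}&\le e^{-\theta x}\qquad\text{if all }a_j\le1\text{ and }\theta\le\tfrac12.\label{eq:M2}
\end{align}
Second, the Pollaczek--Khinchine formula for the M/D/1 queue~\cite{Asm} states that
\begin{equation}\label{eq:PK}
\E\Big[\sup_{i\ge0}(iy-S_i)\Big]=\frac{y^2}{2(1-y)},\qquad 0\le y<1 .
\end{equation}
Third, for $a\in\{1,4\}$ and all integers $i>a^2$,
\begin{equation}\label{eq:clt}
\E\big[(i-a\sqrt i-S_i)^+\big]\gtrsim\sqrt i .
\end{equation}
Indeed, the left side is positive for each such $i$, and the central limit theorem handles large $i$.

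\subsection{Decoding from more than $D$ workers}
\begin{lemma}\label{lem:plus}
Let $D<n$ and $\varepsilon=1-\rho+m^{-1/2}+r^{-1/3}$. Then $rG_+\asymp\rho^2/(m\varepsilon)$.
\end{lemma}
When $D=k$ we have $G=G_+$. Since $U=\rho/r$, the lemma gives the first case of Theorem~\ref{thm:gap}.

\begin{IEEEproof}
Put $R=rY_D$, so that $\E[R]=\rho$. We have $\sum_{j\le D}w_j^2\le\min\{\mu_D/r,\mu_D^2\}$, and the fourth cumulant of $X_j$ is $6$. Therefore
\begin{equation}\label{eq:mom}
\Var R\le\min\{\rho/m,\rho^2\},\qquad\E[(R-\rho)^4]\le9(\Var R)^2\le9\rho^2/m^2 .
\end{equation}
For $0\le i\le r$,
\begin{equation}\label{eq:right}
r(Y_D-Y_{D+i})=\frac{F_i}{m+i},\qquad F_i=iR-\sum_{j=1}^iu_jX_{D+j},\qquad u_j=\frac r{r-j+1},
\end{equation}
and $R$ is independent of the variables $X_{D+j}$.

\emph{Upper bound.} Let $u_j'=1+(j-1)/r$, so that $u_j'\le\min\{u_j,2\}$. For $\theta>0$ put
\begin{equation*}
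Q=\max_{0\le i\le r}\Big(\sum_{j=1}^iu_j'(1-X_{D+j})-2\theta i\Big),\qquad Z=|R-\rho|+2\theta .
\end{equation*}
By~\eqref{eq:M1}, $\Pr\{Q\ge x\}\le e^{-\theta x}$, and so $\E[Q]\le1/\theta$. Since $\rho\le1$,
\begin{equation}\label{eq:envR}
F_i\le Q+iZ-\frac{i(i-1)}{2r}\le Q+Z+\frac{rZ^2}2 .
\end{equation}
With $\theta=m^{-1/2}$, the first inequality gives
\begin{equation}\label{eq:up1}
rG_+\le\E[Q]/m+\E[Z]\le4m^{-1/2}.
\end{equation}
With $\theta=r^{-1/3}$, the second inequality gives
\begin{equation}\label{eq:up2}
rG_+\lesssim r^{1/3}/m\qquad\text{if }r^{-1/3}\ge m^{-1/2},
\end{equation}
because then $\E[Z^2]\le9\theta^2$.

For a third estimate, let $\Psi(y)=\E[\sup_{i\ge0}(iy-S_i)/(m+i)]$. As $u_j\ge1$, we have $rG_+\le\E[\Psi(R)]$. The function $\Psi$ is $1$-Lipschitz. So, for $0<\sigma<1-\rho$,
\begin{equation*}
\Psi(R)\le\Psi(\min\{R,\rho+\sigma\})+(R-\rho-\sigma)^+ .
\end{equation*}
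Bound the first term by~\eqref{eq:PK} and the second by $(R-\rho)^4/\sigma^3$. This gives
\begin{equation}\label{eq:up3}
rG_+\le\frac{\E[R^2]}{2m(1-\rho-\sigma)}+\frac{9\rho^2}{m^2\sigma^3}.
\end{equation}
Taking $\sigma=(1-\rho)/2$ and using $\E[R^2]\le2\rho^2$, we obtain
\begin{equation}\label{eq:up4}
rG_+\lesssim\frac{\rho^2}{m(1-\rho)}\qquad\text{if }1-\rho\ge\tfrac12m^{-1/2}.
\end{equation}
If $\rho\le1/2$, then~\eqref{eq:up4} is the required bound. If $\rho>1/2$, use whichever of \eqref{eq:up1}, \eqref{eq:up2} and \eqref{eq:up4} corresponds to the largest of $m^{-1/2}$, $r^{-1/3}$ and $1-\rho$.

\emph{Lower bound.} By~\eqref{eq:right} and Jensen's inequality in $R$, for $1\le I\le r$,
\begin{equation}\label{eq:low}
rG_+\ge\frac1{m+I}\,\E\Big[\max_{0\le i\le I}\Big(i\rho-\sum_{j=1}^iu_jX_{D+j}\Big)\Big].
\end{equation}
For $I=1$ the expectation is $\rho-1+e^{-\rho}\ge\rho^2/3$. This suffices if $\varepsilon>1/2$. Otherwise take $I=\lfloor\varepsilon^{-2}\rfloor$, so that $4\le I\le\min\{m,r^{2/3}\}$. Then $1\le u_j\le u_I$ for $j\le I$, and
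\begin{equation*}
\rho/u_I\ge\rho(1-r^{-1/3})\ge1-\varepsilon\ge1-I^{-1/2}.
\end{equation*}
The expectation in~\eqref{eq:low} is thus at least $\E[(I-\sqrt I-S_I)^+]$. By~\eqref{eq:clt}, $rG_+\gtrsim\sqrt I/m\gtrsim1/(m\varepsilon)$.
\end{IEEEproof}

\subsection{The case $k<D<n$}
Here $m\ge2$, and $r/(r+1)\le\rho\le1$ by~\eqref{eq:opt}. Lemma~\ref{lem:plus} becomes
\begin{equation}\label{eq:Gplus}
G_+/U\asymp\min\{m^{-1/2},\,r^{1/3}/m\}.
\end{equation}
Put $v_j=w_j/U\le1$ for $j\le D$, and $\Delta_i=\sum_{j=0}^{i-1}(1-v_{D-j})$ for $0\le i\le m$. Then $\mu_{D-i}/U=m-i+\Delta_i$. By~\eqref{eq:opt},
\begin{equation}\label{eq:delta}
\frac j{r+1+j}\le1-v_{D-j}\le\frac{j+1}{r+1+j},\qquad\frac{i(i-1)}{2(r+m)}\le\Delta_i\le\frac{i^2}r .
\end{equation}

\begin{lemma}\label{lem:zeta}
The variable $\zeta=(1-T_-/U)^+$ satisfies $\E[\zeta^2]\lesssim1/m+r^2/m^4$.
\end{lemma}
\begin{IEEEproof}
Let $0<x<1$. If $\zeta>x$, then some $d=D-i\ge k$ satisfies $\sum_{j\le d}v_j(1-X_j)>\Delta_i+x(m-i)$. Also $\sum_{j\le d}v_j^2\le\mu_d/U=m-i+\Delta_i$. Hence
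\begin{equation*}
\sum_{j\le d}\Big(v_j(1-X_j)-\frac{xv_j^2}2\Big)>\frac{\Delta_i+x(m-i)}2\ge\min\Big\{\frac{xm}4,\ \frac{m^2}{32(r+m)}\Big\}.
\end{equation*}
The last step treats $i\le m/2$ and $i>m/2$ separately; in the second case $i\ge2$. Now~\eqref{eq:M1} with $\theta=x$ gives
\begin{equation*}
\Pr\{\zeta>x\}\le e^{-x^2m/4}+e^{-xm^2/(32(r+m))}.
\end{equation*}
Integrating against $2x\,dx$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gap} for $k<D<n$]
\emph{Suppose first that $m\le r^{2/3}$.} We must show that $G/U\asymp\min\{(k-z)^{-1/2},r/m^2\}$. Theorem~\ref{thm:bounds} gives $G/U\le(k-z)^{-1/2}$. Moreover $m^{-1/2}\le r/m^2$ and $G_-/U\le\E[\zeta]$. So~\eqref{eq:Gplus} and Lemma~\ref{lem:zeta} give $G/U\lesssim r/m^2$.

For the lower bound let $\ell=\max\{17,\,k-z,\,\lceil m^4/r^2\rceil\}$. It suffices to prove $G/U\gtrsim\ell^{-1/2}$. If $\ell>m/2$, this follows from~\eqref{eq:Gplus}. Otherwise $d=z+\ell$ lies in $[k,D)$, and
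\begin{equation*}
\E[Y_d-Y_D]/U=\Delta_{m-\ell}/\ell\le m^2/(r\ell)\le\ell^{-1/2}.
\end{equation*}
Write $(Y_D-Y_d)/U$ as its mean plus a linear combination of the variables $1-X_j$. For $z<j\le d$ we have $v_j\ge r/(r+m)\ge1/2$. The coefficient of $1-X_j$ is then $v_j(1/\ell-1/m)\ge1/(4\ell)$. Moving the coefficients of independent centered variables toward zero cannot increase the expectation of a convex function. We lower these $\ell$ coefficients to $1/(4\ell)$ and set the others to zero. By~\eqref{eq:clt},
\begin{equation*}
\frac GU\ge\frac{\E[(Y_D-Y_d)^+]}U\ge\frac{\E[(\ell-4\sqrt\ell-S_\ell)^+]}{4\ell}\gtrsim\ell^{-1/2}.
\end{equation*}

\emph{Suppose now that $m>r^{2/3}$.} Then $r/m^2<r^{1/3}/m<(k-z)^{-1/2}$, so we must show that $G/U\asymp r^{1/3}/m$. By~\eqref{eq:Gplus}, only the upper bound on $G_-$ remains.

Let $L=\lceil r^{2/3}\rceil$ and $\eta=L/(r+1+L)$. Then $\eta\asymp r^{-1/3}$ and $\eta<1/2$, and~\eqref{eq:delta} gives $\Delta_i\ge\eta(i-L)$. Put
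\begin{equation*}
M_i=\sum_{j=0}^{i-1}v_{D-j}(X_{D-j}-1),\qquad Q'=\max_{0\le i\le m}(M_i-\eta i/2).
\end{equation*}
By~\eqref{eq:M2}, $\Pr\{Q'\ge x\}\le e^{-\eta x/2}$. Let $i$ be the index with $T_-=Y_{D-i}$. Then $m(Y_D-T_-)=W_D-W_{D-i}-iT_-$, and so
\begin{align}
0\le\frac{m(Y_D-T_-)}U\le M_i-\Delta_i+i\zeta&\le Q'+\frac{\eta L}2+i\zeta-\frac{\Delta_i}2\label{eq:envL}\\
&\le Q'+\frac{\eta L}2+\zeta+(r+m)\zeta^2 .\label{eq:envL2}
\end{align}
The last line uses the lower bound on $\Delta_i$ in~\eqref{eq:delta}. Lemma~\ref{lem:zeta} now reads $\E[\zeta^2]\lesssim1/m$. Taking expectations gives $mG_-/U\lesssim r^{1/3}+1+r/m\lesssim r^{1/3}$.
\end{IEEEproof}

\subsection{The case $D=n$}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:gap} for $D=n$]
By~\eqref{eq:opt}, $g_d\ge U\ge1$ for all $d\ge k$. So~\eqref{eq:step} shows that $g_d$ is nonincreasing. For $1\le i\le n-k$,
\begin{equation*}
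m(Y_n-Y_{n-i})=(W_n-W_{n-i})-iY_{n-i}.
\end{equation*}
The variable $W_n-W_{n-i}$ is independent of $Y_{n-i}$ and is distributed as the maximum of $i$ independent exponentials. A union bound gives
\begin{equation*}
m\,\E[(Y_n-Y_{n-i})^+]\le i\,\E[e^{-iY_{n-i}}],
\end{equation*}
with equality for $i=1$. That equality and Jensen's inequality yield $mG\ge e^{-g_{n-1}}$.

For the upper bound, note that $m-i\ge1$ and $\sum_{j\le n-i}w_j^2\le1/i$. The estimate $\E[e^{\theta(1-X_j)}]\le e^{\theta^2/2}$ therefore gives
\begin{equation*}
\E[e^{-iY_{n-i}}]\le e^{-ig_{n-i}+i/2}\le e^{1-g_{n-1}-i/2},
\end{equation*}
where the second step uses $g_{n-i}\ge g_{n-1}\ge1$. Since $Y_n-T\le\sum_i(Y_n-Y_{n-i})^+$, we get $mG\le e^{1-g_{n-1}}\sum_{i\ge1}ie^{-i/2}\le11e^{-g_{n-1}}$.
\end{IEEEproof}

\section{Sharp asymptotics and the number of workers used}\label{sec:asym}
Both parts of Theorem~\ref{thm:asym} rest on the estimates of Section~\ref{sec:gap}.

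\begin{IEEEproof}[Proof of Theorem~\ref{thm:asym}(a)]
Here $G=G_+$ and $m\to\infty$. We must show that $mrG/\rho^2\to1/(2(1-\rho_0))$. By~\eqref{eq:mom} and $m\rho\to\infty$, we have $\E[R^2]\sim\rho^2$. For the upper bound, take the limit in~\eqref{eq:up3} with $\sigma$ fixed, and then let $\sigma\to0$.

If $\rho_0=0$, the lower bound is~\eqref{eq:low} with $I=1$, since $\rho-1+e^{-\rho}\sim\rho^2/2$. If $\rho_0>0$, then $r\to\infty$, so $u_j\to1$ for each $j$. For fixed $I$, \eqref{eq:low} gives $\liminf mrG\ge\E[\max_{0\le i\le I}(i\rho_0-S_i)]$. Let $I\to\infty$ and apply~\eqref{eq:PK}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:asym}(b)]
Define
\begin{equation*}
\Xi(d)=\frac{W_D-W_d+(d-D)T}U=\frac{m(Y_D-T)}U-\frac{W_d-(d-z)T}U .
\end{equation*}
On $\{k,\dots,n\}$ its maximum is $m(Y_D-T)/U$, attained at $\hat d$.

\emph{Local limit.} We have $\rho\to1$. By~\eqref{eq:mom} and Theorem~\ref{thm:gap},
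\begin{equation*}
\E|T/U-1|\le\E|Y_D/U-1|+G/U=O(m^{-1/2})=o(r^{-1/3}).
\end{equation*}
The increments of $\Xi$ are $\Xi(d)-\Xi(d-1)=T/U-(w_d/U)X_d$. For fixed $K$, uniformly in $|j|\le Kr^{2/3}$,
\begin{equation*}
\frac{w_{D+j}}U=\frac r{\rho(r+1-j)}=1+\delta r^{-1/3}+\frac jr+o(r^{-1/3}).
\end{equation*}
By Donsker's theorem, $r^{-1/3}\,\Xi(D+\lfloor sr^{2/3}\rfloor)$ converges in distribution to $\Lambda(s)$, uniformly on compact sets.

\emph{Tightness of the maximizer.} Take $\theta=r^{-1/3}$ in~\eqref{eq:envR}. If $\hat d=D+i$ with $i>0$, then $F_i\ge0$, and so $i(i-1)/(2r)\le Q+iZ$. If $\hat d=D-i$ with $i>0$, then~\eqref{eq:envL} and $\Delta_i\ge\eta(i-L)$ give $i(\eta/2-\zeta)\le Q'+\eta L$. The variables $r^{-1/3}Q$, $r^{-1/3}Q'$ and $r^{1/3}Z$ are bounded in probability, and $\zeta/\eta\to0$ in probability. Thus $(\hat d-D)/r^{2/3}$ is bounded in probability.

The process $\Lambda$ tends to $-\infty$ as $|s|\to\infty$. Its maximizer on $\{s\ge-\beta\}$ is almost surely unique, because a continuous Gaussian process with nondegenerate increments almost surely does not attain its supremum twice~\cite[Lemma~2.6]{KP}. The local limit and tightness now imply that $(\hat d-D)/r^{2/3}$ and $m(Y_D-T)/(Ur^{1/3})$ converge in distribution to the maximizer and the maximum of $\Lambda$ on that set.

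\emph{Convergence of the mean.} By~\eqref{eq:envR} and~\eqref{eq:envL2}, once $\rho\ge1/2$,
\begin{equation*}
0\le\frac{m(Y_D-T)}{Ur^{1/3}}\lesssim1+\frac{Q+Q'}{r^{1/3}}+\frac{r(R-\rho)^2+(r+m)\zeta^2}{r^{1/3}},
\end{equation*}
where $Q'$ and $\zeta$ are omitted if $D=k$. The first fraction on the right has uniformly exponential tails. The second has mean $O((1+r/m)r^{-1/3})=o(1)$. The variables $m(Y_D-T)/(Ur^{1/3})$ are therefore uniformly integrable, and their means $mG/(Ur^{1/3})$ converge as claimed.
\end{IEEEproof}

\section{Conclusion and open problems}\label{sec:conc}
Under shifted exponential delays, the waiting time of Staircase codes has an explicit distribution and mean for every system. Choosing the number of workers during the computation gains at most a factor of two over the best advance choice. Theorem~\ref{thm:gap} gives the order of this gain for all parameters.

One constant remains undetermined. The value $1/2$ is approached by systems with $z=0$. For $z\ge1$, Corollary~\ref{cor:limit} gives the optimal constant $e-2$ in the limit of many workers, but we have not found the infimum over all finite $n$. It would also be useful to extend the bounds to workers with unequal rates, where the representation~\eqref{eq:renyi} is no longer available.

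\begin{thebibliography}{99}
\bibitem{BR} R. Bitar and S. El Rouayheb, ``Staircase codes for secret sharing with optimal communication and read overheads,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{BPR} R. Bitar, P. Parag, and S. El Rouayheb, ``Minimizing latency for secure coded computing using secret sharing via Staircase codes,'' arXiv:1802.02640, 2018; journal version in \emph{IEEE Trans. Commun.}, vol.~68, pp.~4609--4619, 2020. Numbering refers to the arXiv version.
\bibitem{BPRisit} R. Bitar, P. Parag, and S. El Rouayheb, ``Minimizing latency for secure distributed computing,'' in \emph{Proc. IEEE ISIT}, 2017, pp.~2900--2904.
\bibitem{HLKB} W. Huang, M. Langberg, J. Kliewer, and J. Bruck, ``Communication efficient secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{PRAC} R. Bitar, Y. Xing, Y. Keshtkarjahromi, V. Dasari, S. El Rouayheb, and H. Seferoglu, ``Private and rateless adaptive coded matrix-vector multiplication,'' arXiv:1909.12611, 2019.
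\bibitem{LWLJ} W. Li, Z. Wang, T. Lu, and H. Jafarkhani, ``Storage codes with flexible number of nodes,'' arXiv:2106.11336, 2021.
\bibitem{Dan} H. E. Daniels, ``The statistical theory of the strength of bundles of threads. I,'' \emph{Proc. Roy. Soc. London A}, vol.~183, 1945.
\bibitem{SW} G. R. Shorack and J. A. Wellner, \emph{Empirical Processes with Applications to Statistics}. Wiley, 1986.
\bibitem{Rob} R. W. Robinson, ``Counting labeled acyclic digraphs,'' in \emph{New Directions in the Theory of Graphs}. Academic Press, 1973.
\bibitem{Bar} A. D. Barbour, ``A note on the maximum size of a closed epidemic,'' \emph{J. Roy. Statist. Soc. B}, vol.~37, 1975.
\bibitem{DS} H. E. Daniels and T. H. R. Skyrme, ``The maximum of a random walk whose mean path has a maximum,'' \emph{Adv. Appl. Probab.}, vol.~17, 1985.
\bibitem{Gro} P. Groeneboom, ``Brownian motion with a parabolic drift and Airy functions,'' \emph{Probab. Theory Related Fields}, vol.~81, 1989.
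\bibitem{KP} J. Kim and D. Pollard, ``Cube root asymptotics,'' \emph{Ann. Statist.}, vol.~18, 1990.
\bibitem{JLM} S. Janson, G. Louchard, and A. Martin-L\"of, ``The maximum of Brownian motion with parabolic drift,'' \emph{Electron. J. Probab.}, vol.~15, 2010.
\bibitem{Ren} A. R\'enyi, ``On the theory of order statistics,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~4, 1953.
\bibitem{HR} J. H\'ajek and A. R\'enyi, ``Generalization of an inequality of Kolmogorov,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~6, 1955.
\bibitem{Asm} S. Asmussen, \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.
\end{thebibliography}
\end{document}
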